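\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\etal}{\textit{et al.}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Short Proofs for Barrier Resilience\\with Fat Regions and Bounded Ply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{barrier resilience} of two points among $n$ regions in the plane is the least
number of regions met by a path that joins the points. Korman, L\"offler, Silveira and
Strash gave a fixed-parameter algorithm, and from it an approximation scheme, for similarly
sized $\beta$-fat regions of ply $\Delta$ with $O(1)$ pairwise boundary intersections. We
give a short proof of these results that needs only minimum cuts and shortest paths. The
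approximation guarantee comes from a single exchange step, and the time to compute a
$(1+\eps)$-approximation drops to $2^{O(\Delta\beta^2/\eps)}n^4$. We also prove their
complementary hardness theorem, for axis-aligned rectangles of aspect ratio $1:(1+\eps)$,
by a reduction that has one gadget and constant ply.
\end{abstract}

\section{Introduction}

An instance of the \emph{barrier resilience} problem consists of a collection $\D$ of $n$
regions in the plane and two points $p$ and $q$. The goal is a path from $p$ to $q$ that
meets as few regions as possible, where a region counts once however often it is entered.
The optimum is called the \emph{resilience} and is denoted $r(p,q)$. The problem goes back
to Kumar, Lai and Arora~\cite{kla}. For them the regions are the ranges of sensors, and
$r(p,q)$ is the number of failures that would let an intruder pass unnoticed.

\subsection{Related Work}

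For disks in a strip, the problem is a minimum vertex cut problem~\cite{kla}. For unit disks
in the plane, Bereg and Kirkpatrick~\cite{bk} obtained a constant-factor approximation by
bounding how often an optimal path returns to a disk.

Korman \etal~\cite{klss} treat unit disks and, more generally, similarly sized $\beta$-fat
regions of ply $\Delta$ with $O(1)$ pairwise boundary intersections. Their main algorithmic
theorem is that a $(1+\eps)$-approximation can be computed in time
\[
  2^{O(\Delta^4\beta^8\eps^{-4}\log(\beta\Delta/\eps))}\,n^5 .
\]
Their proof has two parts. The first is an algorithm that is fixed-parameter tractable (FPT)
in the resilience. It bounds the number of returns to a region, prunes the arrangement, cuts
it open along a tree, enumerates the ways in which a solution can cross that tree, and calls
an FPT algorithm for vertex multicut. The second part joins exact solutions of small
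resilience into a long path. It is analysed by encoding an optimal path as a string,
splitting the string into two kinds of segments, and charging two kinds of error. The same
paper proves NP-hardness for axis-aligned rectangles of aspect ratio $1:(1+\eps)$. For
hardness results on other shapes see~\cite{acgk,egky,tk}.

The first part has since been extended by Eiben and Kanj~\cite{ek}, and then to all
connected regions by Eiben and Lokshtanov~\cite{el}. The simplest proof of it that we know
is due to Kumar, Lokshtanov, Saurabh, Suri and Xue~\cite{klssx}. Like Cabello and
Giannopoulos~\cite{cg}, they label the intersection graph by crossing parities. They show
that a set of regions separates $p$ from $q$ exactly when it contains an odd cycle, and then
invoke an algorithm for odd cycle transversal to decide $r(p,q)\le k$ in time
$2.3146^k n^{O(1)}$. They also obtain a constant-factor approximation for connected regions.
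We know of no other proof of the second part.

\subsection{Results}

Our main result is a short, self-contained proof of the approximation scheme, including the
FPT algorithm on which it rests. It gives Theorems~1--4 of~\cite{klss} with better running
times. It uses no bound on the number of returns to a region. Fatness and ply serve only to
show that each region meets few others.

In Section~\ref{sec:fpt} we obtain the FPT algorithm. The ideas here are known: crossing
parity~\cite{cg,klssx}, and the iterative compression of Reed, Smith and Vetta~\cite{rsv}.
What shortens the proof is that we measure parity against the current solution and work on
the vertices of the arrangement. This leads directly to minimum cuts, with no labelled
intersection graph, no separating cycles and no call to another FPT algorithm.

In Section~\ref{sec:approx} we keep the algorithm of~\cite{klss} but replace the analysis of
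strings by one exchange step, Lemma~\ref{lem:split}. This is the main new ingredient.

Section~\ref{sec:np} is independent of the algorithms and reproves the hardness results,
Theorems~5 and~6 of~\cite{klss}. It needs neither odd embeddings and Euler paths nor special
gadgets for vertices and crossings. The instances differ in one respect. Those
of~\cite{klss} consist of congruent rectangles, many of them stacked in one place. Ours have
constant ply, but the rectangles have different sizes.

\section{Preliminaries}\label{sec:prelim}

Regions are compact and connected. As the running times of~\cite{klss} also require, each
region is bounded by $O(1)$ closed curves, two boundaries meet in isolated points, and the
arrangement of the boundaries is available to the algorithm. Every path meets the regions
that contain $p$ or $q$. We set these aside and add them back at the end, which can only
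improve an approximation ratio.

Let $A$ be the plane graph formed by the boundaries, made connected by extra edges that
avoid $p$ and $q$. The \emph{outline} $A_D$ of a region $D$ is the subgraph $\partial D$ if
this is connected, and the subgraph $A\cap D$ otherwise. The latter is connected too, since
$D$ is a connected union of closed faces and every face of $A$ has a connected boundary. In
both cases
\[
  A_D \text{ is connected}\qquad\text{and}\qquad \partial D\subseteq A_D\subseteq D .
\]
We write $N$ for the total size of $A$ and all outlines. For disks, $N=O(n^2)$.

A \emph{walk} is a walk in the dual graph of $A$: it moves from face to face by crossing
edges. It \emph{crosses} a region $D$ if it crosses an edge of $A_D$, and its \emph{cost} is
the number of regions it crosses. For faces $x$ and $y$, let $r(x,y)$ be the least cost of a
walk from $x$ to $y$. We identify $p$ and $q$ with their faces. The two meanings of $r(p,q)$
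agree. Indeed, a path from $p$ meets $D$ if and only if it meets $A_D$, and any path can be
perturbed into a walk without meeting a new region.

The \emph{ply} of $\D$ is the largest number of regions with a common point. A
\emph{$\beta$-fat unit region} contains a disk of radius $1$ and lies in the concentric disk
of radius $\beta$. Throughout, $\sigma$ is an integer such that every region meets at most
$\sigma$ regions, itself included. The following packing bound is also used in~\cite{klss}.

\begin{observation}\label{obs:pack}
For $\beta$-fat unit regions of ply $\Delta$ we can take $\sigma\le\Delta(2\beta+1)^2$.
\end{observation}
\begin{proof}
The inner unit disks of all regions that meet $D$ lie within distance $2\beta+1$ of the
centre of $D$, and they cover no point more than $\Delta$ times. Compare areas.
\end{proof}

If any two boundaries meet $O(1)$ times, then $A$ has size $O(\sigma n)$. Each of its
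vertices and edges lies in at most $\sigma$ outlines, so $N=O(\sigma^2 n)$.

\section{Fixed-parameter tractability}\label{sec:fpt}

We first show how to turn a cheap walk into an optimal one. We then insert the regions one
at a time, so that a cheap walk is always at hand.

Fix a walk $\pi$ between two distinct faces $x$ and $y$, and let $\pi(e)$ be the number of
times it crosses the edge $e$. Given a colouring $c\colon V(A)\to\{0,1\}$, call an edge
$e=uv$ \emph{bad} if
\[
  c(u)+c(v)+\pi(e)\ \text{ is odd},
\]
and call a region \emph{bad} if its outline contains a bad edge.

\begin{lemma}\label{lem:colour}
The least number of bad regions in a colouring is $r(x,y)$. Moreover, for every colouring
some walk from $x$ to $y$ crosses only bad edges.
\end{lemma}
\begin{proof}
Sum $c(u)+c(v)+\pi(e)$ around the boundary of a face. The colours cancel modulo $2$, so the
sum is odd exactly for the faces $x$ and $y$. In the subgraph of the dual formed by the bad
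edges, $x$ and $y$ are therefore the only vertices of odd degree, and they lie in the same
component. This gives the walk, and shows that at least $r(x,y)$ regions are bad.

Conversely, let $\rho$ be an optimal walk from $x$ to $y$. Together, $\pi$ and $\rho$ form a
closed curve. Colour each vertex by the parity of the winding number of this curve around
it. Then $c(u)+c(v)\equiv\pi(e)+\rho(e)\pmod 2$ for every edge $e=uv$. Hence $\rho$ crosses
every bad edge, and at most $r(x,y)$ regions are bad.
\end{proof}

\subsection{Solving the problem for a given walk}

\begin{lemma}\label{lem:compress}
Given a walk $\pi$ from $x$ to $y$ of cost $t\ge1$, an optimal walk from $x$ to $y$ can be
found in $O(3^t\,tN)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:colour} it suffices to find a colouring with the fewest bad regions. Let
$S$ be the set of the $t$ regions crossed by $\pi$. An outline is connected, so at most two
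colourings of its vertices leave it without a bad edge. For a region outside $S$, these are
the two constant colourings.

A \emph{guess} chooses, for each region of $S$, either to give it up or to fix one of these
colourings on its outline. There are at most $3^t$ guesses. Discard those that give some
vertex both colours. For any other guess, let $V_0$ and $V_1$ be the sets of vertices that it
colours $0$ and $1$. Let $H$ be the bipartite graph that joins each region of
$\D\setminus S$ to the vertices of its outline. Find a smallest set
$X\subseteq\D\setminus S$ that separates $V_0$ from $V_1$ in $H$. The \emph{value} of the
guess is $|X|$ plus the number of regions given up.

Give colour $1$ to the vertices reachable from $V_1$ in $H-X$, and colour $0$ to the rest.
This colouring extends the guess and is constant on the outline of every region outside
$S\cup X$. So its number of bad regions is at most the value.

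Conversely, take an optimal colouring, and the guess that gives up its bad regions in $S$
and agrees with it on the other regions of $S$. Its bad regions outside $S$ separate $V_0$
from $V_1$ in $H$, because the colour cannot change across any other region of $H$. So this
guess has value at most $r(x,y)$, and a guess of least value yields an optimal colouring.

Finding $X$ is a minimum cut problem with unit capacities on the regions. As $r(x,y)\le t$,
we may abandon a guess after $t+1$ augmenting paths, each of which takes $O(N)$ time.
\end{proof}

\begin{theorem}\label{thm:fpt}
Let $\D$ be a collection of $n$ connected regions, let $x,y$ be faces, and let $k\ge1$. In
$O(3^k\,k\,nN)$ time we can decide whether $r(x,y)\le k$ and, if so, find an optimal walk.
\end{theorem}
\begin{proof}
Keep the graph $A$ fixed. Start with no regions and any walk from $x$ to $y$, and insert the
regions one by one. An insertion raises the cost of the current walk by at most one, and
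Lemma~\ref{lem:compress} then makes the walk optimal for the regions inserted so far. If its
cost still exceeds $k$, answer no, since further regions cannot lower the optimum. Thus the
lemma is used at most $n$ times, always with $t\le k+1$.
\end{proof}

The bounds on $N$ and $\sigma$ from Section~\ref{sec:prelim} now give the following.

\begin{corollary}
We can decide whether $r(p,q)\le k$, and if so find an optimal path, in $O(3^k k\,n^3)$ time
for disks. For $\beta$-fat unit regions of ply $\Delta$ with $O(1)$ pairwise boundary
intersections, the time is $O(3^k k\,\Delta^2\beta^4n^2)$.
\end{corollary}

\section{$(1+\eps)$-approximation}\label{sec:approx}

Let $0<\eps\le1$ and $k=\lceil\sigma/\eps\rceil$. As in~\cite{klss}, we build a graph of
shortcuts. The vertices of $G_k$ are the faces of $A$, and two faces $x,y$ are joined by an
edge of length $r(x,y)$ whenever $r(x,y)\le k+\sigma$. The algorithm finds a shortest path
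from $p$ to $q$ in $G_k$ and concatenates optimal walks for its edges. The cost of the
resulting walk is at most the length of that path.

\subsection{Analysis}

The point is that one can always reduce the remaining resilience by $k$ at a price of
$k+\sigma$.

\begin{lemma}\label{lem:split}
For every face $x$ with $r(x,q)>k$ there is a face $y$ with
\[
  r(x,y)\le k+\sigma\qquad\text{and}\qquad r(y,q)\le r(x,q)-k .
\]
\end{lemma}
\begin{proof}
Let $\rho$ be an optimal walk from $x$ to $q$, and let $B$ consist of the \emph{first} $k$
distinct regions that it crosses, with ties broken arbitrarily. Consider the \emph{last}
step at which $\rho$ crosses a region of $B$. Let $D\in B$ be crossed in this step, and let
$y$ be the face entered. From $y$ on, $\rho$ crosses no region of $B$, so
$r(y,q)\le r(x,q)-k$.

To get from $x$ to $y$, follow $\rho$ until it is about to cross $D$ for the first time. So
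far only regions of $B$ have been crossed. The current face and $y$ both touch the connected
graph $A_D$. We can therefore continue to $y$ alongside a path in $A_D$, turning around its
vertices and crossing only edges incident with them. Every region crossed on this stretch
meets $D$, so there are at most $\sigma$ of them.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $\D$ be a collection of $n$ connected regions with $O(1)$ pairwise boundary
intersections, each of which meets at most $\sigma$ regions. A path from $p$ to $q$ that
meets at most $(1+\eps)\,r(p,q)$ regions can be computed in $2^{O(\sigma/\eps)}n^4$ time.
\end{theorem}
\begin{proof}
Let $d(x)$ be the distance from $x$ to $q$ in $G_k$. We show that $d(x)\le(1+\eps)\,r(x,q)$
by induction on $r(x,q)$. If $r(x,q)\le k$, a single edge suffices. Otherwise take $y$ from
Lemma~\ref{lem:split}. Since $\sigma\le\eps k$,
\[
  d(x)\le k+\sigma+d(y)\le(1+\eps)k+(1+\eps)\bigl(r(x,q)-k\bigr)=(1+\eps)\,r(x,q).
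\]
The running time is dominated by the construction of $G_k$, which applies
Theorem~\ref{thm:fpt} with parameter $k+\sigma=O(\sigma/\eps)$ to $O(N^2)$ pairs of faces.
This takes $2^{O(\sigma/\eps)}nN^3$ time, and $N=O(\sigma^2n)$.
\end{proof}

\subsection{Application to fat regions}

Observation~\ref{obs:pack} turns Theorem~\ref{thm:approx} into the theorem of Korman \etal,
with a better running time. Unit disks are the case $\beta=1$.

\begin{corollary}
For $n$ $\beta$-fat unit regions of ply $\Delta$ with $O(1)$ pairwise boundary intersections,
and any two points $p$ and $q$, a path from $p$ to $q$ that meets at most $(1+\eps)\,r(p,q)$
regions can be computed in $2^{O(\Delta\beta^2/\eps)}n^4$ time.
\end{corollary}

\section{NP-hardness}\label{sec:np}

Fix a rational $\eps>0$. For a graph $G$, let $\mu(G)$ be the least number of monochromatic
edges in a $2$-colouring of its vertices. Computing $\mu(G)$ is the maximum cut problem,
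which is NP-hard for graphs of maximum degree three~\cite{yan}. Replacing an edge by a path
of odd length does not change $\mu$: the path needs no monochromatic edge if its ends have
different colours, and exactly one otherwise.

From~\cite{klss} we take the plan of drawing an odd subdivision of $G$ around $p$ and using
walls to force every good path along a fixed curve. Our curve is a spiral through all
vertices of the subdivision. The side on which a path passes a vertex will be its colour.

\subsection{Drawing the graph}

Let $G$ have vertices $1,\dots,\nu$, edges $1,\dots,m$, and maximum degree three. We draw it
on the integer grid of the $(s,t)$-plane, with $p=(0,0)$. Put vertex $i$ at $(3i,-m-i)$, and
give each of its edges a different one of the columns $3i-1$, $3i$, $3i+1$. If edge $e$
joins $i<j$ and has received the columns $a<b$, draw it from vertex $i$ to vertex $j$ through
\[
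  (a,-m-i),\quad (a,-e),\quad (-e,-e),\quad (-e,e),\quad (b,e),\quad (b,-m-j).
\]
Edges meet only in common ends and in proper crossings. The crossings are grid points other
than vertices and bends, and no edge contains $p$.

Let $K=m+3\nu+2$ and $\varphi(s,t)=s+Kt$. The drawing lies in the $K$ columns
$-m,\dots,3\nu+1$, and $\varphi$ is injective on the grid points of these columns. Let $M$
be a large even constant, depending on $\eps$. Slice the drawing by the parallel lines
$\ell_j=\{\varphi=j/M\}$, $|j|\le J$, where $J/M$ exceeds $|\varphi|$ on the drawing. We
make two changes.
\begin{enumerate}
\item If $\ell_j$ contains a crossing, move it to $\varphi=(j+\frac12)/M$. By injectivity it
  contained no vertex, no bend, and not $p$.
\item Delete the half $s<0$ of $\ell_0$. This half meets every edge $e$ exactly once, at the
  point $(-e,\,e/K)$.
\end{enumerate}
Call the points where the remaining lines meet the drawing \emph{nodes}. They include all
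vertices and bends but no crossing, and they cut the edges into straight \emph{links}. Let
$L$ be the number of links.

Before the second change, every link joins two consecutive lines, and every vertex lies on a
line of even index. So every edge has an even number of links before that change, and an odd
number after it. The graph $G'$ of nodes and links therefore has $\mu(G')=\mu(G)$.

\subsection{Placing the rectangles}

Apply the invertible linear map
\[
  (s,t)\longmapsto(\xi,\eta)=s\,(1+\eps,\,-1)+Kt\,(1,\,-1-\eps).
\]
Since $\xi-\eta=(2+\eps)\varphi$, the lines $\ell_j$ now have slope $1$. Every link has slope
$-(1+\eps)$ or $-1/(1+\eps)$. Its axis-aligned bounding box thus has aspect ratio
$1:(1+\eps)$, and the ends of the link are the northwest (NW) and southeast (SE) corners of
the box. The rest of the box lies strictly between the lines of slope $1$ through these two
corners.

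In $(s,t)$-coordinates the boxes have diameter $O((1+1/\eps)/M)$, and we choose $M$ to make
this less than $1/2$. Then the boxes that straddle the deleted half of $\ell_0$ stay in $s<0$.
So every box meets the remaining lines only at the ends of its link.

\paragraph{The gadget}
For a link with NW end $u$ and SE end $v$, we take two copies of its box and two
\emph{caps}. The caps are small rectangles of aspect ratio $1:(1+\eps)$, one with its SE
corner at $u$ and one with its NW corner at $v$. They are so small that each meets the lines
only at its node, and caps at different nodes are disjoint. Every gadget rectangle that
contains a node lies either NW or SE of that node.

Suppose each node is coloured NW or SE, and \emph{selects} the rectangles that contain it
and lie on that side of it. In the gadget of the link $uv$ the selection is as follows.
\begin{center}
\begin{tabular}{ll}
$u$ is NW and $v$ is SE: & the two caps,\\
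$u$ is SE and $v$ is NW: & the two boxes,\\
$u$ and $v$ have the same colour: & the two boxes and one cap.
\end{tabular}
\end{center}
Hence the least number of rectangles selected by a colouring is $2L+\mu(G)$.

\paragraph{The walls}
Let $T$ be the simple spiral that starts at $p$, follows the remaining half of $\ell_0$, and
then runs along $\ell_1,\ell_{-1},\ell_2,\ell_{-2},\dots$ in alternating directions. It
passes from each line to the next along a segment of slope $-1$ beyond all gadgets, further
out in each round. Let $q$ be its end. The curve $T$ visits every node and meets the gadgets
nowhere else.

The \emph{gate} of a node is a segment of slope $-1$ centred at the node, so short that each
half lies in all the rectangles that the node can select on that side. Draw $4L+1$ disjoint
nested curves, called \emph{walls}. Each runs parallel to $T$ from $q$ back to $p$, turns
around $p$, and returns along the other side of $T$. We keep them so close to $T$ that both
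halves of every gate reach every wall. Finally, tile the plane by a grid of cells of aspect
ratio $1:(1+\eps)$, so fine that a cell that meets a wall meets neither $T$ nor another wall.

The collection $\D$ consists of the $4L$ gadget rectangles and all cells that meet a wall.
The $(s,t)$-coordinates of the nodes are polynomially bounded multiples of $1/(2KM)$. So all
the small lengths above can be taken inverse polynomial in the size of $G$, and $\D$ can be
computed in polynomial time.

\begin{lemma}\label{lem:reduction}
The collection $\D$ has ply at most $15$, and $r(p,q)=2L+\mu(G)$.
\end{lemma}
\begin{proof}
In $(s,t)$-coordinates, a point is at distance less than $1/2$ from at most one row and one
column. It lies in the boxes of at most two links of each, because the ranges of $\varphi$ on
the boxes along a row or column have disjoint interiors. With the copies this makes eight
boxes. The point also lies in at most three caps and four cells.

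Given a colouring of the nodes, follow $T$ and make a very small detour around each node, on
the side named by its colour. This path meets exactly the selected rectangles. Hence
$r(p,q)\le2L+\mu(G)\le 4L$.

Conversely, an optimal path meets at most $4L$ rectangles, so it misses all cells of some
wall, and hence the wall itself. For any node, a piece of its gate and the part of this wall
that turns around $p$ form a Jordan curve. Since $T$ crosses this curve exactly once, the
curve separates $p$ from $q$. So the path meets every gate. Colour each node by a half of its
gate that the path meets. Then the path meets all selected rectangles, and there are at least
$2L+\mu(G)$ of them.
\end{proof}

Lemma~\ref{lem:reduction} completes the reduction.\footnote{If general position is wanted,
scale each rectangle about its centre by a generic factor slightly above $1$. This cannot
lower the resilience, and the detour paths still avoid the rectangles they avoided before.
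Disjoint rectangles stay disjoint, and pairwise intersecting axis-aligned rectangles share a
point, so the ply is unchanged too.}

\begin{theorem}
For every rational $\eps>0$, computing the resilience among axis-aligned rectangles of aspect
ratio $1:(1+\eps)$ is NP-hard, even if the ply is at most $15$.
\end{theorem}

\end{document}
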